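\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tV}{\mathtt{V}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Refined Rate of Polarization for Time-Varying Channels and Arbitrary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-dependent error bound of polar codes under successive cancellation
decoding is extended, with a converse, to channels that vary within the block
by any prescribed amount, for every polarizing kernel over a prime field.
For Ar\i kan's kernel, the worst-case double exponent at block length $N$
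is determined up to $O(\log\log N)$.
\end{abstract}

\section{Introduction}
Polar codes~\cite{Arikan} attain the symmetric capacity $I(W)$ of a memoryless
channel $W$ under successive cancellation (SC) decoding.
At block length $N=2^n$ and rate $R<I(W)$, the double exponent
$\log_2\log_2(1/P_e)$ of their block error probability is $n/2+o(n)$,
by a result of Ar\i kan and Telatar~\cite{AT}.
Tanaka and Mori~\cite{TM} and Hassani and Urbanke~\cite{HU} found the next term,
$Q^{-1}(R/I(W))\sqrt n/2$, where $Q$ is the Gaussian tail function.
Both terms are now known for larger kernels and over finite fields~\cite{KSU,HMTU,MT}.

These results assume that all $N$ code symbols pass through the same channel.
Alsan and Telatar~\cite{Alsan} proved that Ar\i kan's transform still polarizes
when the channels differ, but obtained no bound on the block error probability.
Mahdavifar~\cite{Mahdavifar} achieved the average capacity by modifying the transform
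with channel-dependent permutations and skipped operations.
Shuval and Tal~\cite{ST} recovered the term $n/2$ for the sequences produced by
two particular shortening and puncturing rules.
None of these works tells how much variation the rate-dependent bound tolerates,
or what replaces it beyond that amount.

In this paper we address both questions for the unmodified construction and for all
polarizing kernels over prime fields.
The known two-term formula survives in the worst case exactly when the total variation
allowed to the channel sequence is $2^{o(\sqrt n)}$.
A variation of $N^a$ multiplies the leading term by $1-a$, and the rate then enters
through a term of order $\sqrt n\log n$, which we bound in terms of partial orders
on the rows of the kernel.

\section{Problem}
Let $q$ be a prime. A channel $W$ has input alphabet $\mathbb F_q$ and a countable
output alphabet. We identify it with the joint law of a uniform input $X$ and the output $Y$.
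Let $I(W)\in[0,1]$ be their mutual information in $q$-ary units, and let
$\|W-W'\|\le1$ be the total variation distance between two such laws.
We write $\log$ for $\log_2$, and define
\[
Z(W)=Z(X|Y)=\max_{\gamma\ne0}\sum_{x,y}\sqrt{P(x,y)P(x+\gamma,y)}
\]
and $L(W)=\log(1/Z(W))$. For $q=2$, $Z$ is the Bhattacharyya parameter.

A kernel is an invertible $\ell\times\ell$ matrix $G$ over $\mathbb F_q$, with rows $g_t$,
$t\in[\ell]=\{0,\ldots,\ell-1\}$.
Put $C_t=g_t+\langle g_{t+1},\ldots,g_{\ell-1}\rangle$.
The partial distance $D_t$ is the least weight of a word in $C_t$.
We assume that $G$ is polarizing, that is, $D_t\ge2$ for some $t$.
Let $\tE$ and $\tV$ be the mean and the variance of $\log D_t$ for uniform $t$.
Both are positive, since $D_0=1$.
Ar\i kan's binary kernel
$F=\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$ has $\tE=1/2$ and $\tV=1/4$.

Let $N=\ell^n$, and let $\bW=(W_0,\ldots,W_{N-1})$ be independent channels with a common
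output alphabet, known to the code designer and to the decoder.
For $y\in[\ell]^n$, the symbol
\[
X_y=\sum_{x\in[\ell]^n}U_x\prod_{i=1}^nG_{x_iy_i}
\]
is sent at time $\sum_iy_i\ell^{i-1}$.
The SC decoder treats the $U_x$ in lexicographic order, with $x_1$ most significant.
For independent uniform $U_x$, let $\bW^x$ be the channel from $U_x$ to all outputs
and all earlier $U_{x'}$.
For $u\in[\ell]^j$, cut $\bW$ into consecutive blocks $\mathbf B$ of length $\ell^j$,
and let $\bW^{[u]}$ be the sequence of the channels $\mathbf B^u$.
The usual recursion and the chain rule read
\begin{equation}\label{eq:rec}
\bW^{uv}=(\bW^{[u]})^v,\qquad \sum_xI(\bW^x)=\sum_iI(W_i).
\end{equation}

Let $P_e(\bW,R)$ be the least SC block error probability over information sets
$\mathcal I$ of size at least $NR$, averaged over the frozen symbols.
By the union bound~\cite{Arikan,STA}, every such set gives
\begin{equation}\label{eq:union}
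P_e(\bW,R)\le q\sum_{x\in\mathcal I}Z(\bW^x).
\end{equation}
Fix $0<R<\bar I<1$. For an integer $0\le m\le n$, let $\mathcal W_{n,m}$ be the class
of sequences satisfying
\[
\frac1N\sum_iI(W_i)\ge\bar I,\qquad \sum_{i\ge1}\|W_i-W_{i-1}\|\le\ell^m.
\]
Constant sequences satisfy the second condition with $m=0$, and all sequences satisfy it
with $m=n$. Our object is
\[
P_e(n,m)=\sup_{\bW\in\mathcal W_{n,m}}P_e(\bW,R).
\]

\section{Main Result}
Besides $\tE$ and $\tV$, the result involves two further constants of the kernel.

\begin{definition}
A row $t$ is \emph{lost} when a set $\mathcal E$ of columns is erased if some word of $C_t$
is supported in $\mathcal E$. We write $s\preceq t$ if $s$ is lost whenever $t$ is.
A \emph{triangular form} of $G$ consists of a permutation $\pi$ and words $c_t\in C_t$ with
$\pi(t)\in\supp c_t\subset\pi(\{0,\ldots,t\})$.
\end{definition}

Triangular forms exist, by Gaussian elimination starting from the last row.

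\begin{definition}
Consider the standard deviation of $f:[\ell]\to\mathbb R$ under the uniform law.
Let $\sigma_-$ be its minimum subject to $f(t)-f(s)\ge1$ for all $s\preceq t$, $s\ne t$.
Let $\sigma_+$ be its minimum over all triangular forms and all $f$ such that
$f(t)-f(s)\ge1$ whenever $s<t$ and $\pi(s)\in\supp c_t$.
\end{definition}

Throughout, $\xi$ and $\eta$ are independent standard Gaussian variables, and
\[
k=n-m,\quad \theta=Q^{-1}(\bar I),\quad \omega=\sqrt k+\sqrt m\log(m+1).
\]
Note that $\omega\ge\sqrt n$. For each function $\phi$ used below, let $\lambda[\phi]$
be the unique solution $\lambda$ of
\begin{equation}\label{eq:lambda}
P\bigl(\xi>\theta,\ k\tE+\sqrt{k\tV}\,\eta+\phi(\xi-\theta)\ge\lambda\bigr)=R.
\end{equation}

\begin{theorem}\label{th:main}
Every polarizing kernel satisfies $0<\sigma_-\le\sigma_+<\infty$.
With $\phi_\pm(a)=\frac12\sigma_\pm a\sqrt m\log(m+1)$, one has
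\[
\lambda[\phi_-]-o(\omega)\le\log\log\frac1{P_e(n,m)}\le\lambda[\phi_+]+o(\omega)
\]
as $n\to\infty$, uniformly in $0\le m\le n$.
\end{theorem}

The two constants coincide for $F$ and for Reed--Solomon kernels
(Sect.~\ref{sec:examples}).
Outside the range where $m$ is of order $n/\log^2n$, one of the two random terms
in~\eqref{eq:lambda} is negligible, which gives the following.

\begin{corollary}
If $m=o(n/\log^2n)$, then $\log\log(1/P_e(n,m))$ equals
\[
(n-m)\tE+\sqrt{n\tV}\,Q^{-1}(R/\bar I)+o(\sqrt n).
\]
If $(m/n)\log^2n\to\infty$, it equals
\[
(n-m)\tE+\frac\sigma2\bigl(Q^{-1}(R)-Q^{-1}(\bar I)\bigr)\sqrt m\log m,
\]
where $\sigma_--o(1)\le\sigma\le\sigma_++o(1)$.
\end{corollary}

Thus the error bounds of~\cite{TM,HU,HMTU} hold on all of $\mathcal W_{n,m}$ if and only if
$m=o(\sqrt n)$. The case $m=n$ shows that every polarizing kernel achieves the average
symmetric capacity of every channel sequence.
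For the kernel of the main theorem of~\cite{TM}, the remainder can be made much smaller.

\begin{theorem}\label{th:F}
Let $q=2$, $G=F$, and $\phi_m(a)=\frac12a\sqrt m\log(1+e\sqrt m/a)$.
Then, uniformly in $0\le m\le n$,
\[
\log\log\frac1{P_e(n,m)}=\lambda[\phi_m]+O(\log n).
\]
\end{theorem}

Theorem~\ref{th:main} is proved in Sect.~\ref{sec:proof}, and Theorem~\ref{th:F} in
Sects.~\ref{sec:F} and~\ref{sec:ML}.

\section{Proof}\label{sec:proof}
\subsection{Outline}
We split an index as $x=uvw$, with parts of lengths $j$, $K\approx k$, and $M\approx m$.
The short part $u$ polarizes the channels; this follows from Sperner's theorem.
The part $v$ combines channels that are nearly equal, so that the bootstrapping argument
of~\cite{AT,TM,HMTU} applies and produces the term in $\eta$.
The part $w$ combines unrelated channels. Here we bound the gain by the number of good
indices below $w$, in analogy with the footprint bound for evaluation codes~\cite{GH}.
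Counting those indices produces the term in $\xi$.

Indices are uniformly distributed unless stated otherwise.
Constants may depend on $q$, $G$, $\bar I$, and $R$, and $n$ is assumed large.

\subsection{Preliminaries}
We use the following standard facts.
The quantity $Z(X|Y)$ does not increase when more is observed.
It is unchanged when $X$ is multiplied by a nonzero constant or shifted by a function of $Y$.
Uniformly over channels, $I\to1$ as $Z\to0$ and, because $q$ is prime,
$I\to0$ as $Z\to1$~\cite{STA}.
For $\ell$ channels $\bA=(A_a)$, subadditivity of the square root gives
$Z(\bA^t)\le\sum_{c\in C_t}\prod_{a\in\supp c}Z(A_a)$, as in~\cite{KSU}.
Hence, with $\kappa=\ell\log q$,
\begin{equation}\label{eq:step}
L(\bA^t)\ge\min_{c\in C_t}\sum_{a\in\supp c}L(A_a)-\kappa.
\end{equation}

\begin{lemma}\label{lem:kernel}
(i) Erasing $\mathcal E$ loses exactly $|\mathcal E|$ rows.
(ii) There are rows $p<r$ and two distinct columns $a$, each satisfying
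$G_{ra}\ne0$, $G_{ta}=0$ for $t>r$, $(G^{-1})_{ap}\ne0$, and $(G^{-1})_{at}=0$ for $t<p$.
(iii) $0<\sigma_-\le\sigma_+<\infty$.
\end{lemma}
\begin{IEEEproof}
(i) The dimension of $\mathbb F_q^{\mathcal E}\cap\langle g_t,\ldots,g_{\ell-1}\rangle$
falls from $|\mathcal E|$ to $0$ in unit steps, which occur exactly at the lost rows.

(ii) Let $r$ be the last row with $D_r\ge2$.
The later rows span all vectors supported on some set of columns.
Setting these entries of $g_r$ to zero gives $c\in C_r$, and every $a\in\supp c$ satisfies
the conditions on $G$.
Let $p(a)$ be the first $t$ with $(G^{-1})_{at}\ne0$.
A multiple of the $a$th unit vector lies in $C_{p(a)}$, so $p(a)<r$ for $a\in\supp c$.
Let $p$ be the least of these values. Since $(cG^{-1})_p=0$, it is attained at least twice.

(iii) If $r$ is lost, the columns in (ii) are erased, so $p$ is lost. Thus $\sigma_->0$.
Given a triangular form, draw an arrow $t\to s$ when $s<t$ and $\pi(s)\in\supp c_t$.
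Let $\mathcal T$ be the set of rows reachable from $t$, including $t$.
Erasing $\pi(\mathcal T)$ loses the rows in $\mathcal T$ and, by (i), no others.
So $s\preceq t$ implies $s\in\mathcal T$, whence $\sigma_-\le\sigma_+$.
Finally, $f(t)=t$ is feasible for $\sigma_+$.
\end{IEEEproof}

To prove Theorem~\ref{th:main} uniformly in $m$, we may take any $m=m(n)$ and pass to a
subsequence on which $m$ is bounded or tends to infinity, and on which
\[
\frac{\sqrt{k\tV}}\omega\to\alpha,\qquad\frac{\sqrt m\log(m+1)}{2\omega}\to\beta.
\]
Here $(\alpha,\beta)\ne(0,0)$. The functions
\[
H_\pm(z)=P\bigl(\xi>\theta,\ \alpha\eta+\beta\sigma_\pm(\xi-\theta)\ge z\bigr)
\]
are continuous, and strictly decreasing where their values lie in $(0,\bar I)$.
If $H_\pm(z_\pm)=R$, then $\lambda[\phi_\pm]=k\tE+(z_\pm+o(1))\omega$.

\subsection{Polarization}
\begin{lemma}\label{lem:double}
For the rows $p,r$ of Lemma~\ref{lem:kernel} and any $\bW$, $u$, and $v$, one has
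$L(\bW^{urv})\ge2L(\bW^{upv})$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:rec}, we may assume that $u$ is empty.
Put $T_{av'}=\sum_tU_{tv'}G_{ta}$.
For each $a$, these symbols are encoded by $G^{\otimes(n-1)}$ into the positions with $y_1=a$,
and the $\ell$ systems so obtained are independent.
Let $O_a$ consist of the outputs of system $a$ and the $T_{av'}$ with $v'$ earlier than $v$.
Put $z_a=Z(T_{av}|O_a)$, and let $a,b$ be the two columns of Lemma~\ref{lem:kernel}.

Reveal $O_a$ together with all inputs and outputs of the other systems.
By the conditions on $G^{-1}$, this determines the output of $\bW^{pv}$, and $U_{pv}$ is
a nonzero multiple of $T_{av}$ plus a known term.
Hence $Z(\bW^{pv})\ge z_a$, and likewise $Z(\bW^{pv})\ge z_b$.

Put $S=T_{av}/G_{ra}$ and $S'=T_{bv}/G_{rb}$.
By the conditions on $G$, the output of $\bW^{rv}$ determines $O_a$, $O_b$, $S-U_{rv}$,
and $S'-U_{rv}$. Therefore
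\[
Z(\bW^{rv})\le Z(S\,|\,S-S',O_a,O_b)\le z_az_b,
\]
where the last step holds because the sum defining $Z$ factors for each $\gamma$.
\end{IEEEproof}

\begin{lemma}\label{lem:pol}
Let $j=\lceil\log^3n\rceil$. Uniformly over sequences $\bA$ of length $\ell^j$,
\[
P\bigl(L(\bA^u)\ge n^2\bigr)\ge\ell^{-j}\sum_iI(A_i)-o(1).
\]
\end{lemma}
\begin{IEEEproof}
Condition on the places and values of the digits of $u$ outside $\{p,r\}$.
The remaining digits range over a Boolean cube, whose dimension $J$ is binomial with
parameters $j$ and $2/\ell$.
By Lemma~\ref{lem:double}, each set $\{2^i\le L<2^{i+1}\}$ is an antichain of this cube.
By Sperner's theorem~\cite{Engel}, it has at most
$\binom J{\lfloor J/2\rfloor}\le2^J/\sqrt{J+1}$ elements.
Thus $P(n^{-2}\le L<n^2)=O(\log n/\sqrt j)=o(1)$.
Channels with $L<n^{-2}$ have $I=o(1)$, so the claim follows from~\eqref{eq:rec}.
\end{IEEEproof}

\subsection{Bootstrapping: Slowly Varying Stage}
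Let $n=j+K+M$, and cut $\bW\in\mathcal W_{n,m}$ into $\ell^M$ consecutive blocks $\mathbf B$.
We write $W^u$ for the channel synthesized from $\ell^j$ copies of $W$.

\begin{lemma}\label{lem:flat}
Suppose that $P(Z(W^u)\le\delta)\ge I(W)-\varepsilon$ for every channel $W$.
Then, for at least a fraction $\bar I-\varepsilon-\ell^{m+j-M}\delta^{-2}$ of the pairs
$(\mathbf B,u)$, all channels in $\mathbf B^{[u]}$ have $Z\le4\delta$.
\end{lemma}
\begin{IEEEproof}
At most $\ell^{m+j}\delta^{-2}$ blocks have internal variation exceeding $\ell^{-j}\delta^2$.
In any other block, let $W$ be a channel of largest capacity.
Total variation is subadditive over products and does not increase under maps,
so every channel in $\mathbf B^{[u]}$ is within distance $\delta^2$ of $W^u$.
Each sum in the definition of $Z$ is the inner product of the unit vector $\sqrt P$ with a
shift of itself. Hence $|Z(A)-Z(A')|\le2\sqrt{2\|A-A'\|}$, which here is at most $3\delta$.
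Averaging over the blocks gives the claim.
\end{IEEEproof}

Take $j=\lceil\log^3n\rceil$. If $k\ge4j$, let $K=k-3j$, and otherwise let $K=0$.
In both cases $M=n-j-K\to\infty$ and $|K-k|+|M-m|=O(j)$.
Put $\Pi(v)=\prod_iD_{v_i}$.

\begin{lemma}\label{lem:slow}
There is a set of ``good'' pairs $(\mathbf B,u)$, of density at least $\bar I-o(1)$,
such that for a fraction $1-o(1)$ of the $v\in[\ell]^K$, every good pair satisfies
$L(\mathbf B^{uv})\ge\Pi(v)+\kappa n$.
\end{lemma}
\begin{IEEEproof}
For $K=0$, use Lemma~\ref{lem:pol}.
Otherwise $M=m+2j$, and we take the pairs given by Lemmas~\ref{lem:pol} and~\ref{lem:flat}
with $\delta=1/n$. Iterating~\eqref{eq:step} yields
\[
L(\mathbf B^{uv})\ge\Pi(v)\biggl(\log\frac n4-\sum_{i=1}^K\frac\kappa{D_{v_1}\cdots D_{v_i}}\biggr).
\]
The sum has bounded mean, because $\mathbb E[1/D_t]<1$.
So the bracket exceeds $2$ with probability $1-o(1)$.
Since $K\ge j$, also $\Pi(v)\ge\kappa n$ with probability $1-o(1)$.
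\end{IEEEproof}

\subsection{Bootstrapping: Arbitrarily Varying Stage}
Extend $\preceq$ to $[\ell]^M$ digit by digit.

\begin{lemma}\label{lem:foot}
To each $\Gamma\subset[\ell]^M$ one can assign $\Gamma^*\subset[\ell]^M$ of the same size,
with the following property.
If $\Pi\ge0$ and a sequence $\bA$ has $L\ge\Pi+\kappa M$ at all positions in $\Gamma$,
then for every $w$,
\[
L(\bA^w)\ge\Pi\cdot\#\{w'\in\Gamma^*:w'\preceq w\}.
\]
\end{lemma}
\begin{IEEEproof}
Start from the indicator of $\Gamma$, and run the recursion
\[
d(wt)=\min_{c\in C_t}\sum_{a\in\supp c}d_a(w),
\]
where $d_a$ refers to the $a$th of the $\ell$ sub-blocks being combined.
Let $\Gamma^*=\{w:d(w)>0\}$ after $M$ steps.
We have $d(wt)=0$ exactly when $t$ is lost on erasing $\mathcal E(w)=\{a:d_a(w)=0\}$.
By Lemma~\ref{lem:kernel}(i), each step preserves the number of positive entries,
so $|\Gamma^*|=|\Gamma|$.
Induction with~\eqref{eq:step} shows that, when $i$ steps remain, $d>0$ implies
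$L\ge\Pi d+\kappa i$.

It remains to prove $d(w)\ge\#\{w'\preceq w:d(w')>0\}$, again by induction.
Let $c\in C_t$. Erasing $\supp c$ in addition to $\mathcal E(w')$ loses all $s\preceq t$,
and the number of newly lost rows equals the number of newly erased columns. Hence
\[
\#\{s\preceq t:d(w's)>0\}\le\#\{a\in\supp c:d_a(w')>0\}.
\]
Sum over $w'\preceq w$, apply the induction hypothesis to each $d_a$, and minimize over $c$.
\end{IEEEproof}

Let $\Gamma_u$ be the set of blocks that form a good pair with $u$, and put
$\mathcal N(u,w)=\#\{w'\in\Gamma_u^*:w'\preceq w\}$.
The number $\sigma_-^2$ is known as the variance of the poset $([\ell],\preceq)$.
This notion, which goes back to Alekseev, and the dual flow used next come from
Sperner theory~\cite{Engel}.

\begin{lemma}\label{lem:count}
For every fixed $a>0$, with probability at least $Q(\theta+a)-o(1)$,
\[
\log\mathcal N(u,w)\ge\bigl(\tfrac12\sigma_-a-o(1)\bigr)\sqrt M\log M.
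\]
\end{lemma}
\begin{IEEEproof}
Let $f$ have mean zero and attain $\sigma_-$.
The Karush--Kuhn--Tucker conditions give numbers $\nu_{st}\ge0$, supported on the pairs
$s\preceq t$ with $f(t)-f(s)=1$, such that $f(t)=\sum_s(\nu_{st}-\nu_{ts})$.
Multiplying by $f(t)$ and summing gives $\sum_{s,t}\nu_{st}=\ell\sigma_-^2$.

Put $\varepsilon=a/(\sigma_-\sqrt M)$.
Generate $w'\preceq w$ by changing, independently, each digit $t$ of $w$ into $s$ with
probability $\varepsilon\nu_{st}$.
The digits of $w'$ are independent, with law $(1-\varepsilon f(t))/\ell$.
The natural logarithm of the likelihood ratio of $w'$ with respect to the uniform law is
asymptotically Gaussian with variance $a^2$. Its asymptotic mean is $-a^2/2$ under the uniform
law and $a^2/2$ under the law of $w'$.
Since $P(w\in\Gamma_u^*)\ge Q(\theta)-o(1)$, the Neyman--Pearson lemma gives
$P(w'\in\Gamma_u^*)\ge Q(\theta+a)-o(1)$.

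The number of changed digits is binomial with mean $a\sigma_-\sqrt M$, so it is at least
$s_0=a\sigma_-\sqrt M-M^{1/3}$ with probability $1-o(1)$.
Let $\mathcal A$ be the event that this happens and $w'\in\Gamma_u^*$.
Then $P(\mathcal A\,|\,u,w)\ge1/M$ with probability at least $P(\mathcal A)-1/M$.
Each $w'$ contributing to $\mathcal A$ has conditional probability at most
$(\varepsilon\max\nu_{st})^{s_0}$.
For these $(u,w)$, therefore, $\mathcal N\ge M^{-1}(\varepsilon\max\nu_{st})^{-s_0}$.
\end{IEEEproof}

\begin{proposition}\label{prop:direct}
For every $z<z_-$ and all large $n$, $\log\log(1/P_e(n,m))\ge k\tE+z\omega-1$.
\end{proposition}
\begin{IEEEproof}
By Lemmas~\ref{lem:slow} and~\ref{lem:foot}, with probability $1-o(1)$,
\[
\log L(\bW^{uvw})\ge\log\Pi(v)+\log\mathcal N(u,w).
\]
The two terms are independent.
By the central limit theorem, $(\log\Pi(v)-k\tE)/\omega$ converges in law to $\alpha\eta$.
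By Lemma~\ref{lem:count}, $\omega^{-1}\log\mathcal N$ stochastically dominates, in the limit,
the variable equal to $\beta\sigma_-(\xi-\theta)$ if $\xi>\theta$ and to $-\infty$ otherwise.
So, uniformly in $\bW$, at least a fraction $H_-(z)-o(1)>R$ of the indices have
$\log L\ge k\tE+z\omega$.

We may take $z$ close to $z_-$. Then $k\tE+z\omega=\Omega(\sqrt n)$, because $k=\Omega(n)$
if $\alpha>0$ and $z_->0$ if $\alpha=0$.
The factor $qN$ arising from~\eqref{eq:union} is therefore negligible.
\end{IEEEproof}

\subsection{Converse}
\begin{proposition}\label{prop:converse}
For every $z>z_+$, $\log\log(1/P_e(n,m))\le k\tE+z\omega+O(\log\log n)$.
\end{proposition}
\begin{IEEEproof}
We choose $M$ afresh and cut the time axis into $\ell^M$ blocks.
On a set $\Gamma$ of blocks, of density at least $\bar I+1/n$, we use the erasure channel with
erasure probability $1/n$. All other positions are always erased.
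The average capacity is then at least $\bar I$.

Define the cosets $C_w$ for $G^{\otimes M}$, with rows in lexicographic order, and let $d(w)$
be the minimum of $|\Gamma\cap\supp c|$ over $c\in C_w$.
For $v\in[\ell]^{n-M}$, the tensor product of words from $C_{v_1},\ldots,C_{v_{n-M}},C_w$
lies in $C_{vw}$.
So $vw$ is lost with probability at least $n^{-\Pi(v)d(w)}$.
If $vw\in\mathcal I$, the SC error probability is at least half of this.
It thus suffices to show
\begin{equation}\label{eq:conv}
P\bigl(\log\Pi(v)+\log d(w)\ge k\tE+z\omega\bigr)\le H_+(z)+o(1),
\end{equation}
since the right-hand side is eventually less than $R$.

If $m$ is bounded, then $\beta=0$. Take $M=\lceil\log n\rceil$, and let $\Gamma$ be the last
$\lceil(\bar I+1/n)\ell^M\rceil$ blocks. The variation is at most $1$.
We have $d(w)\le\ell^M$, and $P(d(w)>0)=\bar I+o(1)$ by Lemma~\ref{lem:kernel}(i) applied to
$G^{\otimes M}$. The central limit theorem gives~\eqref{eq:conv}.

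If $m\to\infty$, take $M=m$, so that the variation is below $\ell^m$.
Choose a triangular form and a mean-zero $f$ attaining $\sigma_+$, and put
\[
\Gamma=\Bigl\{y:\sum_if(\pi^{-1}(y_i))\ge h\Bigr\}.
\]
The density condition can be met with $h=(\theta+o(1))\sigma_+\sqrt m$.
Let $s=\sum_if(w_i)-h$.
A point of $\Gamma$ in the support of $c_{w_1}\otimes\cdots\otimes c_{w_m}$ differs from
$(\pi(w_i))_i$ in at most $s$ digits, because each difference lowers the sum by at least one.
Thus $d(w)=0$ if $s<0$. If $0\le s\le a\sigma_+\sqrt m$ with $a$ fixed, then
\[
\log d(w)\le\log\sum_{i\le s}\binom mi\ell^i
\le\bigl(\tfrac12\sigma_+a+o(1)\bigr)\sqrt m\log m.
\]
As $s/(\sigma_+\sqrt m)$ converges in law to $\xi-\theta$ and is independent of $v$,
\eqref{eq:conv} follows.
\end{IEEEproof}

Lemma~\ref{lem:kernel}(iii) and Propositions~\ref{prop:direct} and~\ref{prop:converse}
prove Theorem~\ref{th:main}.

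\section{Discussion}
\subsection{Kernels with Matching Constants}\label{sec:examples}
Suppose that $g_t,\ldots,g_{\ell-1}$ generate a maximum distance separable code for every $t$.
This holds for $F$ and for the Reed--Solomon kernels of~\cite{MT}.
Since it only requires finitely many minors to be nonzero, it also holds for a fraction
$1-o(1)$ of all kernels of a given size as $q\to\infty$.
Here $D_t=t+1$, so erasing $\mathcal E$ loses exactly the first $|\mathcal E|$ rows,
and $\preceq$ is the usual total order. Hence
\[
\sigma_-^2=\sigma_+^2=(\ell^2-1)/12.
\]
The constants also agree for the binary kernels with rows $100,110,101$ and $100,010,111$.
In the first, any erasure loses row $0$. In the second, row $2$ is lost only if all columns
are erased. Both are already in triangular form, and $\sigma_\pm^2=2/9$.

\subsection{Refinement for the $2\times2$ Kernel}\label{sec:F}
Let $q=2$ and $G=F$, and write $|x|$ for the Hamming weight of $x$.
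We first establish a version of Lemma~\ref{lem:foot} that needs no prior polarization.
Recall that $1-Z\le I\le1-Z^2$, and that two channels $\bA$ with parameters $z_0,z_1$ satisfy
$Z(\bA^1)=z_0z_1$ and
\begin{equation}\label{eq:minus}
\sqrt{z_0^2+z_1^2-z_0^2z_1^2}\le Z(\bA^0)\le z_0+z_1-z_0z_1
\end{equation}
(see, e.g.,~\cite{Mahdavifar}).
Let $T_x(z)$ be the probability that $x$ is lost when the positions $i$ are erased
independently with probabilities $z_i$. It is nondecreasing in each $z_i$.
For $z_i=Z(W_i)$, induction with~\eqref{eq:minus} gives
\begin{equation}\label{eq:sandwich}
Z(\bW^x)\le T_x(z),\qquad Z(\bW^x)^2\ge T_x(z^2),
\end{equation}
where $z^2$ is taken entrywise.

\begin{proposition}\label{prop:noisy}
For every $\bW$ and $x$,
\[
\sum_{x'\preceq x}I(\bW^{x'})\le(n+2)\ln\frac1{Z(\bW^x)}.
\]
\end{proposition}
\begin{IEEEproof}
Consider independent erasures first, and let $\mathcal M_x$ count the $x'\preceq x$ that are
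not lost. We claim that $\mathcal M_x$ is stochastically dominated by a Poisson variable of
mean $-\ln T_x(z)$. This is clear for $n=0$.
If primes refer to the two halves of the block, then
$\mathcal M_{x1}=\mathcal M_x'+\mathcal M_x''$ and $T_{x1}=T_x'T_x''$, so the claim passes to $x1$.
Further, $\mathcal M_{x0}\le\min(\mathcal M_x',\mathcal M_x'')$ and
$1-T_{x0}=(1-T_x')(1-T_x'')$.
A Poisson variable of mean $-\ln(1-a)$ is at least $i\ge1$ with probability
\[
g_i(a)=\int_0^a\frac{(-\ln(1-t))^{i-1}}{(i-1)!}\,dt.
\]
This power series has nonnegative coefficients and $g_i(1)=1$, so $g_i(a)=\mathbb E[a^J]$
for some random integer $J$.
Chebyshev's association inequality gives $g_i(a)g_i(b)\le g_i(ab)$, which is the claim for $x0$.
Taking means, we get
\begin{equation}\label{eq:poisson}
\sum_{x'\preceq x}(1-T_{x'}(z))\le-\ln T_x(z).
\end{equation}

For general channels, group the $x'\ne x$ by the first digit in which they differ from $x$.
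A group has the form $\{u0v':v'\preceq v\}$, where $x=u1v$.
Let $z$ and $\tilde z$ list the parameters of $\bW^{[u1]}$ and $\bW^{[u0]}$.
By~\eqref{eq:minus}, $z\le\tilde z^2$. Hence~\eqref{eq:sandwich} gives
$I(\bW^{u0v'})\le1-T_{v'}(\tilde z^2)\le1-T_{v'}(z)$.
By~\eqref{eq:poisson}, the group contributes at most $-\ln T_v(z)\le-\ln Z(\bW^x)$.
There are at most $n$ groups, and $x$ itself contributes at most $1-Z^2\le-2\ln Z$.
\end{IEEEproof}

We also need a discrete version of $\lambda=\lambda[\phi_m]$.
Let $b_M$ be the nondecreasing quantile map for which $S=b_M(\xi)$ is binomial with parameters
$M$ and $1/2$. Tusn\'ady's inequality~\cite{BM} states that
\[
|b_M(\xi)-M/2-\xi\sqrt M/2|\le1+\xi^2/8.
\]
Given $K,M\le n$ and $I'$, put $\theta'=Q^{-1}(I')$ and $h=b_M(\theta')$, so that
$P(S>h)\le I'\le P(S\ge h)$.
Put $\psi(s)=s\log(1+eM/(2s))$, $\psi(0)=0$, and
\[
\tilde H(\mu)=P\bigl(\xi>\theta',\ b_K(\eta)+\psi(S-h)\ge\mu\bigr).
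\]

\begin{lemma}\label{lem:gauss}
Suppose that $|K-k|+|M-m|=O(\log n)$ and $|I'-\bar I|\le n^{-1/2}$.
For every $C_1$ there is a $C_2$ such that, for large $n$,
\begin{align*}
\tilde H(\lambda-C_2\log n)&\ge R+C_1/\sqrt n,\\
\tilde H(\lambda+C_2\log n)&\le R-C_1/\sqrt n.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $\Lambda=(k+\sqrt k\,\eta)/2+\phi_m(\xi-\theta)$ and $H(\mu)=P(\xi>\theta,\Lambda\ge\mu)$.
The function $\psi$ is concave and nondecreasing, with $\psi(1)=O(\log n)$ and
$\psi(a\sqrt M/2)=\phi_M(a)$. Also $0\le\partial\phi_M(a)/\partial M\le2$.
So, by Tusn\'ady's inequality, $b_K(\eta)+\psi(S-h)$ differs from $\Lambda$ by
$O((1+\xi^2+\eta^2)\log n)$ when $\xi>\max(\theta,\theta')$.
Next,
\[
\phi_m'(a)=\frac{\sqrt m}{2\ln2}\int_0^{e\sqrt m/a}\frac{t\,dt}{(1+t)^2}.
\]
Hence one of the partial derivatives of $\Lambda$ is $\Omega(\omega/i^2)$ throughout the region
$\xi>\theta$, $|\xi|,|\eta|\le i$, for every $i\ge1$.
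The part of this region where $|\Lambda-\mu|=O(i^2\log n)$ thus has area $O(i^5\log n/\omega)$.
Summing over $i$ with the weights $e^{-(i-1)^2/2}$, and using $n^{-1/2}=O(\log n/\omega)$,
we obtain $\sup_\mu|\tilde H(\mu)-H(\mu)|=O(\log n/\omega)$.

The set $\{(\xi,\eta,\mu):\xi>\theta,\ \Lambda\ge\mu\}$ is convex.
Marginals of log-concave functions are log-concave~\cite{Prekopa}, so $\ln H$ is concave.
Fix $R<R_1<R_2<\bar I$. As $\Lambda-k/2=O(\omega(1+|\xi|+|\eta|))$, the points where $H$ equals
$R_1$ and $R_2$ are $O(\omega)$ apart.
Therefore $\ln H$ decreases at rate $\Omega(1/\omega)$ wherever $0<H\le R_1$.
Since $H(\lambda)=R$, a large $C_2$ suffices.
\end{IEEEproof}

\begin{proposition}\label{prop:Fdirect}
$\log\log(1/P_e(n,m))\ge\lambda-O(\log n)$.
\end{proposition}
\begin{IEEEproof}
\emph{Step 1.} For identical channels we use a potential function, following~\cite{GX,HAU}.
By~\eqref{eq:minus}, one step from a channel with parameter $z$ multiplies
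$\sqrt{Z(1-Z^2)}$ on average by at most
\[
\tfrac12\Bigl(\sqrt{(2-z)(1-z^2)}+\sqrt{z(1+z^2)}\Bigr).
\]
This is less than $1$ on all of $[0,1]$ by the Cauchy--Schwarz inequality.
So the mean potential is at most $n^{-3}$ after some $j=O(\log n)$ steps.
With $I\le1-Z^2$, this gives $P(Z(W^u)\le n^{-4})\ge I(W)-1/n$ for every $W$.

\emph{Step 2.} Let $\tau=\lceil\log n\rceil$.
If $k\ge2j+100\tau$, put $M=m+j+100\tau$ and $K=n-j-M$. Otherwise reset $j=K=0$ and $M=n$.
Given $v$, let $v'$ be uniform on $\{v'\preceq v\}$, and put
$f_v(w)=\mathbb E_{u,v'}I(\bW^{uv'w})$.
We claim that $f_v$ has mean at least $I'=\bar I-n^{-1/2}$ for all but a fraction
$O(n^{-1/2})$ of the $v$.
For $j=K=0$ this follows from~\eqref{eq:rec}.
Otherwise, \eqref{eq:rec}, \eqref{eq:sandwich}, and Lemma~\ref{lem:flat} show that the mean is
at least $\bar I-2/n-\mathbb E_{v'}T_{v'}(4n^{-4})$.
For uniform $v$, the digits of $v'$ are independent and equal $1$ with probability $1/4$.
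Along these digits, $\min(1,3T^{1/4})$ is a supermartingale, because
$\frac342^{1/4}+\frac1{12}<1$.
Thus $\mathbb E\,T_{v'}(4n^{-4})\le5/n$, and Markov's inequality proves the claim.

\emph{Step 3.} Fix such a $v$, and let $\bar f_i$ be the mean of $f_v$ on the words of weight $i$.
The ratio $P(S=i+s)/P(S=i)$ is nonincreasing in $i$, so the Neyman--Pearson lemma gives
\begin{equation}\label{eq:NP}
\sum_i\bar f_i\,P(S=i+s)\ge P(S>h+s).
\end{equation}
For $s=0$, the left-hand side is moreover at least $I'$.

Given $\mu$, let $s^*$ be the least integer $s\ge0$ with $|v|+\psi(s)\ge\mu$
(infinite if there is none), and put $s=\max(s^*-1,0)$.
The conditional probability of the event defining $\tilde H(\mu)$, given $b_K(\eta)=|v|$,
is $I'$ if $s^*=0$ and $P(S>h+s)$ otherwise.
Let $\rho=\sqrt{M\ln n}\le M/10$. Since $h\ge M/2-\rho$, this probability is at most $n^{-2}$
when $s^*>2\rho$, by Hoeffding's inequality.

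Let $\mathcal J(uvw)$ be the average of $I(\bW^{uv'w'})$ over the $2^{|v|}\binom{|w|}s$ pairs
$v'\preceq v$, $w'\preceq w$ with $|w'|=|w|-s$. Set $\mathcal J=0$ if $s>|w|$ or $s^*>2\rho$.
For $s^*\le2\rho$, its mean given $v$ is the left-hand side of~\eqref{eq:NP}.
Hence $\mathbb E\mathcal J\ge\tilde H(\mu)-O(n^{-1/2})$.
It follows that $\mathcal J\ge1/n$ and $|w|\ge M/2-\rho$ hold together with probability at least
$\tilde H(\mu)-O(n^{-1/2})$. On this event, Stirling's formula gives
\[
\log\binom{|w|}s\ge\log\frac{(M/2-3\rho)^s}{s!}\ge\psi(s^*)-O(\log n),
\]
and Proposition~\ref{prop:noisy} yields $\log L(\bW^{uvw})\ge\mu-O(\log n)$.
Take $\mu=\lambda-C_2\log n$ from Lemma~\ref{lem:gauss}, and apply~\eqref{eq:union}.
The factor $2N$ is negligible, as $\lambda=\Omega(\sqrt n)$.
\end{IEEEproof}

\subsection{Row Weights and ML Decoding}\label{sec:ML}
The matching converse uses a single row of the generator matrix.
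It therefore applies to maximum-likelihood (ML) decoding as well.

\begin{proposition}\label{prop:ML}
There is a $\bW\in\mathcal W_{n,m}$ on which every code generated by at least $NR$ rows of
$F^{\otimes n}$ has ML error probability at least $2^{-2^{\lambda+O(\log n)}}$.
\end{proposition}
\begin{IEEEproof}
Let $\tau=\lceil\log n\rceil$, $M=\min\{\max(m-1,0),n-\tau\}$, $K=n-\tau-M$, and $I'=\bar I+1/n$.
Put $\gamma=P(\xi>\theta'\,|\,S=h)$.
Write positions and row indices as $vtw$, with parts of lengths $K$, $\tau$, and $M$.
Let $\Gamma$ contain $vtw$ if $|w|>h$, or if $|w|=h$ and $t$ is among the last
$\lceil\gamma2^\tau\rceil$ strings in time order.
This set is closed upward under $\preceq$, and its density lies in $[I',I'+1/n]$.
Use erasure probability $1/n$ on $\Gamma$ and $1$ elsewhere.
The channel changes at most $2^{M+1}-1\le2^m$ times, so $\bW\in\mathcal W_{n,m}$.

Row $x=vtw$ has support $\{y\preceq x\}$. Let $d(x)$ count its points in $\Gamma$.
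Then $d(x)=0$ for $x\notin\Gamma$.
Put $\rho=\sqrt{M\ln n}$. If $x\in\Gamma$ and $|w|\le M/2+\rho$, then $s=|w|-h\le2\rho$, and
the bound $\sum_{i\le s}\binom{|w|}i\le(e|w|/s)^s$ gives
\[
d(x)\le2^{|v|+\tau}\sum_{i\le s}\binom{|w|}i\le n^4\,2^{|v|+\tau+\psi(s)}.
\]
So at most a fraction $\tilde H(\mu)+2/n$ of the rows have $d(x)\ge n^42^{\mu+\tau}$.
For $\mu=\lambda+C_2\log n$, this fraction is less than $R$ by Lemma~\ref{lem:gauss}.
The code therefore contains a row with $d(x)\le2^{\lambda+O(\log n)}$.
Its support is entirely erased with probability $n^{-d(x)}$, and then any decoder errs with
probability at least $1/2$.
\end{IEEEproof}

Propositions~\ref{prop:Fdirect} and~\ref{prop:ML} prove Theorem~\ref{th:F}.
They also show that, in the worst case over $\mathcal W_{n,m}$, neither ML decoding nor another
choice of rows gains more than $O(\log n)$ in the double exponent.
The sequence used for $m=0$ changes once, so this does not decide the corresponding question
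of~\cite{TM} for a constant channel.

\section{Conclusion}
We have extended the rate-dependent analysis of polar codes from constant channels to channel
sequences of any total variation.
For Ar\i kan's kernel, the worst-case double exponent is determined up to $O(\log n)$ over the
whole range.
For a general kernel, its first two terms are determined when $m=o(n/\log^2n)$, and for all $m$
when $\sigma_-=\sigma_+$.
In the remaining cases we have only placed the coefficient of the second term between two
computable values, and its exact value is left open.

\end{document}
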